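# Policy Change by a Direct Reduction to MTL Satisfiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monitor for a long-running system may have to switch to a new policy with only its current state to go on. Hublet, Nevatia and Schneider determined the complexity of deciding whether treelike monitors can always make such a switch. The problem is $\mathbf F_{\omega^\omega}$-complete for past-time metric temporal logic (pMTL) over real time, EXPSPACE-complete over discrete time, and PSPACE-complete for past-time LTL. Their proof goes through a new timed hyperlogic and a logic with freeze quantifiers. We give a shorter proof that needs neither. For real time, we write down one pMTL formula of quadratic size that is satisfiable exactly when the switch is impossible. For discrete time, one finite-state search gives all the upper bounds, with or without the treelike assumption.

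## 1 Introduction

An online monitor reads the events of a running system and reports whether they satisfy a policy. Many monitors are *treelike*: they keep one substate for each subformula of the policy. Such a monitor usually forgets most of what it has read. If the policy is later revised, the monitor may lack information that the new policy needs.

*Problem statement.* Given policies $\varphi_1$ and $\varphi_2$, can the state of a treelike monitor for $\varphi_1$ always be turned into a correct state for $\varphi_2$? Hublet, Nevatia and Schneider [4] call this problem PolicyChange, and its variant for arbitrary monitors PolicyChange\*. We reprove all their complexity results.

The hard case is real time. Two traces leave a tester for $\alpha\,\mathsf S_I\,\beta$ in equivalent states exactly when two finite unions of translates of $I$ agree on $[0,\infty)$. This is a condition on infinitely many future instants, but a disagreement can always be detected at an existing event. Detecting it involves two distances from the end of the trace, and in [4] a freeze variable measures both. One of the two only says that an earlier event has not yet expired. We record that fact in a fresh predicate, and what remains is expressible in pMTL.

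*Related work.* The only previous proof we know is that of [4]. It describes classes of indistinguishable traces by infinitary formulae of a new hyperlogic and makes these finite using five separation formulae. It then eliminates the trace quantifiers and calls a decision procedure for one-variable TPTL [3].

We keep, and reprove, five ideas from that paper:

- the characterization of policy change as an inclusion of equivalence relations;
- the description of bisimilar tester states;
- the interleaving of two traces;
- the lower-bound reduction;
- the finite-state search, which is used there only for non-treelike monitors.

Our Lemma 9 replaces their separation lemma, which also inspects the neighbours of a witness.

The sets we call forecasts are essentially those maintained by Ulus's future temporal marking [10]. Madnani, Krishna and Pandya [5] analyse the holes in a union of translated intervals in order to eliminate non-punctual past operators. They also use marker predicates and relativization to a subsequence. Discarding expired timestamps is standard in monitoring [2].

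*Contributions and outline.* Sections 2 and 3 recall the problem and remove the monitors from it. Our contributions are the following.

1. We reduce real-time PolicyChange directly to pMTL unsatisfiability. The two problems turn out to be equivalent under polynomial-time reductions (Section 4).
2. We derive all the discrete-time upper bounds from one search (Sections 5 and 6).

| | Discrete time | Real time |
|---|---|---|
| **pMTL, treelike** | EXPSPACE-complete (Theorem 15) | $\mathbf F_{\omega^\omega}$-complete (Theorem 12) |
| **pLTL, treelike** | PSPACE-complete (Theorem 15) | as in discrete time |
| **pMTL, general** | EXPSPACE-complete (Theorem 16) | left open, as in [4] |
| **pLTL, general** | PSPACE-complete (Theorem 16) | as in discrete time |

The lemmata are proved in Appendix A. We use only two external results: Theorem 1 below and Savitch's theorem [8].

## 2 Preliminaries

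### 2.1 Past-time Metric Temporal Logic

The time domain $\mathbb T$ is $\mathbb R_{\ge0}$ (real time) or $\mathbb N$ (discrete time). We assume an infinite supply of predicates. A *trace* $s$ is a finite, possibly empty sequence of *events* $(\sigma_i,\delta_i)$, where $\sigma_i$ is a set of predicates and $\delta_i\in\mathbb T$ is a delay. The *time-point* $i$ has *timestamp* $\tau_i=\sum_{j\le i}\delta_j$. Its *relative time* is $\tau_i$ minus the last timestamp of $s$, and so is at most $0$.

The formulae of pMTL are
$$\varphi::=\mathsf{true}\mid P\mid\neg\varphi\mid\varphi\vee\varphi\mid\bullet_I\varphi\mid\varphi\,\mathsf S_I\,\varphi .$$
Here $I$ is a possibly empty interval with endpoints in $\mathbb N\cup\{\infty\}$, written in binary. Each finite end may be open or closed, and an omitted subscript is $[0,\infty)$. Predicates and Boolean connectives have their usual meaning. At time-point $i$:

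- $\bullet_I\alpha$ holds iff $i>0$, $\delta_i\in I$, and $\alpha$ holds at $i-1$;
- $\alpha\,\mathsf S_I\,\beta$ holds iff there is $j\le i$ such that $\tau_i-\tau_j\in I$, $\beta$ holds at $j$, and $\alpha$ holds at $j+1,\dots,i$.

Formulae of these two forms are *temporal*. We abbreviate $\blacklozenge_I\varphi=\mathsf{true}\,\mathsf S_I\,\varphi$ and $\blacksquare_I\varphi=\neg\blacklozenge_I\neg\varphi$. We write $s\models\varphi$ if $s$ is non-empty and $\varphi$ holds at its last time-point. A formula is *satisfiable* if such an $s$ exists. The fragment pLTL allows only the interval $[0,\infty)$, so delays play no role in it.

**Theorem 1** (Ouaknine and Worrell [6]; for the complexity class, see problem fMTL in Schmitz [9]). *Satisfiability of MTL over finite timed words with non-decreasing real timestamps is $\mathbf F_{\omega^\omega}$-complete. Equivalently, so is real-time pMTL satisfiability.*

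The two statements are mirror images: reverse the word and exchange past and future operators.¹ The class $\mathbf F_{\omega^\omega}$ is closed under complement and under elementary reductions [9]. Hardness is meant under the usual reductions for this class.

¹ Other differences of convention cost at most an exponential. Sets of predicates can be made letters, and "exactly one predicate per event" is expressible. A strict since operator expresses both $\bullet_I$ and $\mathsf S_I$. Conversely, on traces padded as in Section 4.2, it is simulated by $\bullet((e\to\alpha)\,\mathsf S_I\,(e\wedge\beta))$.

### 2.2 Treelike Monitors

The definitions below are those of [4]. A *monitor* for $\varphi$ is a deterministic Mealy machine that reads events, and whose last output on a non-empty trace $s$ is $1$ iff $s\models\varphi$. Its state space may be infinite. Two states are *bisimilar* if they give the same last output on every non-empty trace.

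A *temporal tester* [7] is a monitor for one of the operators $\mathsf{true}$, $P$, $\neg X$, $X\vee Y$, $\bullet_IX$ and $X\,\mathsf S_I\,Y$, where $X$ and $Y$ are two extra predicates. A *monitor tree* for $\varphi$ places a tester at each vertex of the syntax tree of $\varphi$. Its state is the tuple of the testers' states, called *substates*, and its output is that of the root. Each event is passed to the testers bottom-up, with $X$ (resp. $Y$) added when the first (resp. second) child has just output $1$. Thus each tester reads the input trace annotated with the truth values of its operands.

A *treelike monitor* for $\varphi$ consists of a monitor, a monitor tree, and a map $f$ from the states of the former to those of the latter. The map must preserve the initial state, the transitions and the outputs. Two states are *deeply bisimilar* if their images under $f$ have bisimilar substates at every vertex. Substates are compared in the tester alone, so continuations may carry $X$ and $Y$ arbitrarily.

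A *generic* (treelike) monitor assigns a (treelike) monitor to each formula. Generic treelike monitors exist: let every tester store its whole input, and let $f$ be the identity.

## 3 Policy Change

Given a generic monitor, write $q^\varphi(s)$ for the state that its monitor for $\varphi$ reaches on $s$.

**Definition 2** ([4]). PolicyChange accepts $\langle\varphi_1,\varphi_2\rangle$ iff every generic treelike monitor admits a function $C$, from states for $\varphi_1$ to states for $\varphi_2$, such that for all states $q$ and traces $s$,
$$q\text{ is deeply bisimilar to }q^{\varphi_1}(s)\ \Longrightarrow\ C(q)\text{ is deeply bisimilar to }q^{\varphi_2}(s).$$
PolicyChange\* is defined in the same way, with all generic monitors and with plain bisimilarity.

To remove the monitors from this definition, we ask what a tester would output on the event $(\{X\},d)$, for each delay $d$.

**Definition 3.** Let $\theta$ be a temporal formula and $s$ a trace. The *forecast* $F_\theta(s)\subseteq\mathbb T$ is defined as follows.

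- If $\theta=\bullet_I\alpha$, then $F_\theta(s)$ is $I\cap\mathbb T$ when $s\models\alpha$, and $\emptyset$ otherwise.
- If $\theta=\alpha\,\mathsf S_I\,\beta$, a *witness* is a time-point where $\beta$ holds and after which $\alpha$ always holds. Then $F_\theta(s)=(W+I)\cap\mathbb T$, where $W$ is the set of relative times of the witnesses.

We write $s\cong_\varphi s'$ if $F_\theta(s)=F_\theta(s')$ for every temporal subformula $\theta$ of $\varphi$. We write $s\sim_\varphi s'$ if $s\cdot r$ and $s'\cdot r$ agree on $\varphi$ for every non-empty trace $r$.

**Lemma 4.** *In every treelike monitor for $\varphi$, the states $q^\varphi(s)$ and $q^\varphi(s')$ are deeply bisimilar iff $s\cong_\varphi s'$.*

**Lemma 5.** *PolicyChange accepts $\langle\varphi_1,\varphi_2\rangle$ iff ${\cong_{\varphi_1}}\subseteq{\cong_{\varphi_2}}$. PolicyChange\* accepts it iff ${\sim_{\varphi_1}}\subseteq{\sim_{\varphi_2}}$.*

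All lower bounds come from the following reduction of [4].

**Lemma 6.** *Let $A$ be a predicate that does not occur in $\varphi$. In either time domain, each of the two problems accepts $\langle\bullet\varphi,\ \bullet(\varphi\wedge A)\rangle$ iff $\varphi$ is unsatisfiable.*

## 4 Deciding Policy Change with Real-Time Semantics

By Lemma 5, we must search for two traces that have the same forecasts for $\varphi_1$ but not for $\varphi_2$. We first give a local test for the inclusion of forecasts (Section 4.1). We then store both traces in one (Section 4.2) and express the test in pMTL (Section 4.3). Section 4.4 assembles the reduction.

### 4.1 Comparing Forecasts

Fix a non-empty interval $I$. For a number $y$ and a set $J$, we write $y<J$ if $y$ is below every element of $J$, and $J<y$ if it is above every element. Define
$$
\begin{aligned}
H&=\{x\ge0 : x\le y\text{ for some }y\in I\},\\
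B&=\{x\ge0 : x<I\},\\
K&=\{x>0 : I\cup(x+I)\text{ is an interval}\}.
\end{aligned}
$$
Let $a\le b$ be the endpoints of $I$. Then:

- $H$ is $[0,b]$ if $b\in I$, and $[0,b)$ otherwise;
- $B$ is $[0,a)$ if $a\in I$, and $[0,a]$ otherwise;
- $K$ is $(0,b-a)$ if $b=\infty$ or $I=(a,b)$, and $(0,b-a]$ otherwise.

So these three sets, and also $[0,\infty)\setminus H$, are legal subscripts. Nothing below depends on which ends of $I$ are open.

For a finite set $W$ of reals, let $F(W)=(W+I)\cap[0,\infty)$. A relative time $t\le0$ is *useful* if $F(\{t\})\ne\emptyset$, that is, if $-t\in H$. A witness is useful if its relative time is. Only useful witnesses contribute to a forecast.

**Definition 7.** Let $W'$ be a finite set of reals. A real $z$ *exposes* $t$ *against* $W'$ if
$$t<z,\qquad 0<z+I,\qquad W'\cap[t,z)=\emptyset,\qquad W'\cap(z-K)=\emptyset .$$

Intuitively, $W'+I$ then has a hole just below $z+I$, and $t+I$ reaches into it.

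**Example 8.** Let $I=[4,6]$, so that $K=(0,2]$, and let $t=-3$. For $W'=\{-5,-2\}$, the set $W'+I=[-1,1]\cup[2,4]$ does not cover $t+I=[1,3]$, and $z=-2$ exposes $t$. For $W'=\{-4,-2\}$, the hole closes. Accordingly, $z-K$ now contains $-4$.

**Lemma 9.** *Let $t$ be useful and let $W'$ be finite.*

1. *If some $z$ exposes $t$ against $W'$, then $F(\{t\})\not\subseteq F(W')$.*
2. *If $F(\{t\})\not\subseteq F(W')$, then the least element of $W'$ above $t$ exposes $t$. If there is no such element, every sufficiently large $z$ does.*

### 4.2 Two Traces in One

Fix the input $\langle\varphi_1,\varphi_2\rangle$ and two fresh predicates $e_1,e_2$. For a trace $r$ and $k\in\{1,2\}$, let $r_k$ consist of the events of $r$ that carry $e_k$, with their timestamps unchanged. Define
$$\mathit{Enc}=\bigwedge_{k=1,2}\Big(\blacksquare\big(e_k\to\bullet_{[0,0]}\neg e_k\big)\ \wedge\ \big(\blacklozenge e_k\to\blacklozenge_{[0,0]}e_k\big)\Big).$$
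The first conjunct requires a padding event at the same timestamp just before each event of $r_k$. The second says that a non-empty $r_k$ ends at the same timestamp as $r$. Hence relative times in $r_k$ and in $r$ agree.

The *relativization* $\varphi^k$ leaves $\mathsf{true}$ and predicates unchanged, commutes with Boolean connectives, and satisfies
$$(\bullet_I\alpha)^k=\bullet\big(\neg e_k\,\mathsf S_I\,(e_k\wedge\alpha^k)\big),\qquad(\alpha\,\mathsf S_I\,\beta)^k=(e_k\to\alpha^k)\,\mathsf S_I\,(e_k\wedge\beta^k).$$

**Lemma 10.**

1. *Let $r\models\mathit{Enc}$. At a time-point of $r$ that carries $e_k$, the formula $\varphi^k$ holds iff $\varphi$ holds at the corresponding time-point of $r_k$.*
2. *For all traces $s_1,s_2$ there is $r\models\mathit{Enc}$ such that $r_k\cong_{\varphi_i}s_k$ for all $i,k\in\{1,2\}$.*

### 4.3 Marking the Witnesses

Let $\theta=\alpha\,\mathsf S_I\,\beta$ with $I\ne\emptyset$, and let $H,B,K$ be as in Section 4.1. Take two fresh predicates $w_1,w_2$ for $\theta$, called its *marks*. With $\hat\alpha=(e_k\to\alpha^k)$ and $\hat\beta=(e_k\wedge\beta^k)$, define
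$$\mathit{Mark}^\theta_k=\neg\big(\hat\alpha\,\mathsf S_H\,(\hat\beta\wedge\neg w_k)\big)\ \wedge\ \blacksquare(w_k\to\hat\beta)\ \wedge\ \blacksquare(\bullet\blacklozenge w_k\to\hat\alpha)\ \wedge\ \blacksquare_{[0,\infty)\setminus H}\neg w_k .$$

The next formulae transcribe Definition 7. For $\{k,l\}=\{1,2\}$, let
$$
\begin{aligned}
\mathit{New}&=\neg w_l\ \mathsf S\ (w_k\wedge\neg\blacklozenge_{[0,0]}w_l),\\
\mathit{End}&=\begin{cases}\mathit{New}&\text{if $I$ is bounded,}\\ \mathit{New}\wedge\neg\blacklozenge w_l&\text{otherwise,}\end{cases}\\
\mathit{Gap}^\theta_{k,l}&=\blacklozenge_B\big(\bullet_{(0,\infty)}\mathit{New}\wedge\neg\blacklozenge_Kw_l\big)\ \vee\ \mathit{End}.
\end{aligned}
$$
The first disjunct of $\mathit{Gap}^\theta_{k,l}$ looks for an exposing $z$ among the time-points. The second handles large $z$.

**Lemma 11.** *Let $r\models\mathit{Enc}$.*

1. *$r\models\mathit{Mark}^\theta_k$ iff $w_k$ labels exactly the useful witnesses of $\theta$ in $r_k$.*
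2. *If $r\models\mathit{Mark}^\theta_1\wedge\mathit{Mark}^\theta_2$, then $r\models\mathit{Gap}^\theta_{k,l}$ iff $F_\theta(r_k)\not\subseteq F_\theta(r_l)$.*

### 4.4 The Decision Procedure

For a temporal formula $\theta$ with interval $I$, define
$$
\mathit{Eq}^\theta=\begin{cases}
\mathsf{true}&\text{if }I=\emptyset,\\
\big(\neg e_1\,\mathsf S\,(e_1\wedge\alpha^1)\big)\leftrightarrow\big(\neg e_2\,\mathsf S\,(e_2\wedge\alpha^2)\big)&\text{if }I\neq\emptyset\text{ and }\theta=\bullet_I\alpha,\\
\neg\mathit{Gap}^\theta_{1,2}\wedge\neg\mathit{Gap}^\theta_{2,1}&\text{if }I\neq\emptyset\text{ and }\theta=\alpha\,\mathsf S_I\,\beta.
\end{cases}
$$
Let $\Theta_i$ be the set of temporal subformulae of $\varphi_i$. Let $\mathit{Mark}$ be the conjunction of all $\mathit{Mark}^\theta_k$, for $k\in\{1,2\}$ and all since formulae $\theta\in\Theta_1\cup\Theta_2$ with a non-empty interval. The reduction outputs
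$$\Psi=\mathit{Enc}\ \wedge\ \mathit{Mark}\ \wedge\ \bigwedge_{\theta\in\Theta_1}\mathit{Eq}^\theta\ \wedge\ \neg\bigwedge_{\theta\in\Theta_2}\mathit{Eq}^\theta .$$

**Theorem 12.** *Over real time, PolicyChange accepts $\langle\varphi_1,\varphi_2\rangle$ iff $\Psi$ is unsatisfiable. The problem is equivalent to pMTL unsatisfiability under polynomial-time reductions, and is $\mathbf F_{\omega^\omega}$-complete.*

*Proof. Correctness.* For every $r\models\mathit{Enc}\wedge\mathit{Mark}$ and every $\theta\in\Theta_1\cup\Theta_2$,
$$r\models\mathit{Eq}^\theta\iff F_\theta(r_1)=F_\theta(r_2).\tag{$*$}$$
If $I=\emptyset$, both forecasts are empty. For $\bullet_I\alpha$, Lemma 10(1) shows that $r\models\neg e_k\,\mathsf S\,(e_k\wedge\alpha^k)$ iff $r_k\models\alpha$. For $\alpha\,\mathsf S_I\,\beta$, the claim is Lemma 11(2).

If $r\models\Psi$, then $(*)$ gives $r_1\cong_{\varphi_1}r_2$ and $r_1\not\cong_{\varphi_2}r_2$.

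Conversely, suppose that $s_1\cong_{\varphi_1}s_2$ and $s_1\not\cong_{\varphi_2}s_2$. Take $r$ from Lemma 10(2), and let each mark label exactly the corresponding useful witnesses. Marks do not occur in $\mathit{Enc}$, $\varphi_1$ or $\varphi_2$, so this changes neither the truth of $\mathit{Enc}$ nor any witness or forecast. Lemma 11(1) gives $r\models\mathit{Mark}$, and $(*)$ gives $r\models\Psi$.

Thus $\Psi$ is satisfiable iff ${\cong_{\varphi_1}}\not\subseteq{\cong_{\varphi_2}}$, and Lemma 5 applies.

*Complexity.* Relativization has linear size, and each temporal subformula contributes a bounded number of relativized formulae. So $\Psi$ has quadratic size and is computable in polynomial time. Lemma 6 is the reduction in the other direction, and Theorem 1 gives completeness. ∎

## 5 Deciding Policy Change with Discrete-Time Semantics

Over discrete time, a finite summary of each trace suffices. Let $n=|\varphi_1|+|\varphi_2|$. Let $m$ be the least positive integer that exceeds every finite interval endpoint in the two formulae. The *summary* of a trace $s$ records the following for the subformulae of $\varphi_1$ and $\varphi_2$:

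- for each $\bullet_I\alpha$, whether $s\models\alpha$;
- for each $\alpha\,\mathsf S_I\,\beta$, the set of all $\min(-t,m)$, where $t$ is the relative time of a witness.

A summary has $O(N)$ bits, where $N=nm$. This is at most exponential in $n$, and $N=n$ for pLTL. Call an event *small* if its delay is at most $m$ and all its predicates occur in $\varphi_1$ or $\varphi_2$.

**Lemma 13.** *The following can be computed in space polynomial in $N$.*

1. *From the summary of $s$ and a small event $x$: the summary of $s\cdot x$, and whether $s\cdot x\models\varphi_i$. Every other event has the same effect on all summaries and verdicts as some small event.*
2. *From the summaries of $s$ and $s'$: whether $s\cong_{\varphi_i}s'$.*

The next lemma is standard; see [1] for MTL over infinite words. We include a proof for finite traces.

**Lemma 14.** *Satisfiability is EXPSPACE-hard for discrete-time pMTL and PSPACE-hard for pLTL.*

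**Theorem 15.** *PolicyChange is EXPSPACE-complete for discrete-time pMTL and PSPACE-complete for pLTL.*

*Proof.* Guess two traces, one small event at a time, keeping only their summaries. Then test whether they are related by $\cong_{\varphi_1}$ but not by $\cong_{\varphi_2}$. By Lemmata 5 and 13, this recognizes the rejected inputs in nondeterministic space polynomial in $N$. Savitch's theorem simulates nondeterministic space $S\ge\log n$ in deterministic space $O(S^2)$, which gives the upper bounds. The lower bounds follow from Lemmata 6 and 14, since the reduction of Lemma 6 preserves pLTL. ∎

For pLTL, neither $\cong_\varphi$ nor $\sim_\varphi$ depends on the delays. The pLTL results in this section and the next therefore hold over real time too.

## 6 Policy Change for Non-Treelike Monitors

Without the treelike assumption, only the final test of the search changes.

**Theorem 16.** *PolicyChange\* is EXPSPACE-complete for discrete-time pMTL and PSPACE-complete for pLTL.*

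*Proof.* Given the summaries of $s$ and $s'$, we can certify $s\not\sim_{\varphi_i}s'$ by guessing a common continuation, one small event at a time, until the verdicts differ. By Lemma 13(1) and Savitch's theorem, $\sim_{\varphi_i}$ is thus decidable from the summaries in deterministic space polynomial in $N$. Now repeat the proof of Theorem 15 with $\sim$ in place of $\cong$. ∎

## 7 Conclusion

Once the useful witnesses are marked, pMTL can itself say that two traces leave a treelike monitor in equivalent states. Any satisfiability checker for pMTL therefore decides real-time policy change. Every interval that the reduction adds either starts at $0$ or is unbounded, which may help in studying fragments of the logic.

Unlike the reductions of [4], ours has not been checked in a proof assistant. We also do not address their open question of whether PolicyChange\* is decidable for real-time pMTL.

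## A Detailed Proofs

### A.1 Policy Change

**Proof of Lemma 4.** Fix a vertex with operator $o$ and subformula $\theta$. Let $\hat s$ be $s$ annotated with the truth values of the operands. Since $f$ preserves the initial state and the transitions, the substate of $f(q^\varphi(s))$ at this vertex is the state that the tester reaches on $\hat s$. From there, its last output on a non-empty trace $r$ is $1$ iff $\hat s\cdot r\models o$. There are three cases.

- If $o$ is not temporal, this depends on $r$ alone.
- If $o=\bullet_IX$, it holds iff $r\models o$, or $r$ is a single event whose delay lies in $F_\theta(s)$.
- If $o=X\,\mathsf S_I\,Y$, it holds iff $r\models o$, or all events of $r$ carry $X$ and their delays sum to an element of $F_\theta(s)$.

So equal forecasts give bisimilar substates. Conversely, in both temporal cases the output on $r=(\{X\},d)$ is $1$ iff $d\in F_\theta(s)$. So bisimilar substates give equal forecasts. ∎

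**Proof of Lemma 5.** Fix a generic treelike monitor, recalling that one exists. We show that it admits a function $C$ iff the inclusion holds, using Lemma 4 throughout.

Suppose that $C$ exists and $s\cong_{\varphi_1}s'$. The state $q=q^{\varphi_1}(s)$ is deeply bisimilar to both $q^{\varphi_1}(s)$ and $q^{\varphi_1}(s')$. Hence $C(q)$ is deeply bisimilar to both $q^{\varphi_2}(s)$ and $q^{\varphi_2}(s')$, and so $s\cong_{\varphi_2}s'$.

Now suppose that the inclusion holds. For each state $q$, choose a trace $s_q$ such that $q$ is deeply bisimilar to $q^{\varphi_1}(s_q)$, or any trace if there is none. Set $C(q)=q^{\varphi_2}(s_q)$. If $q$ is deeply bisimilar to $q^{\varphi_1}(s)$, then $s_q\cong_{\varphi_1}s$. Hence $s_q\cong_{\varphi_2}s$, as required.

In any monitor for $\varphi$, the states $q^\varphi(s)$ and $q^\varphi(s')$ are bisimilar iff $s\sim_\varphi s'$. The same argument therefore proves the second claim. ∎

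**Proof of Lemma 6.** Let $\varphi_1=\bullet\varphi$ and $\varphi_2=\bullet(\varphi\wedge A)$. We apply Lemma 5.

Suppose that $\varphi$ is unsatisfiable. Then so is $\varphi_2$, and $\sim_{\varphi_2}$ relates all traces. Moreover, the forecast of $\varphi_2$ itself is always empty, and its other temporal subformulae occur in $\varphi_1$. So both inclusions hold.

Suppose that $s\models\varphi$. We may assume that $A$ does not occur in $s$. Obtain $s'$ by adding $A$ to the last event. As $A$ does not occur in $\varphi_1$, we have $s\cong_{\varphi_1}s'$ and $s\sim_{\varphi_1}s'$. But $F_{\varphi_2}(s)=\emptyset$ and $F_{\varphi_2}(s')=\mathbb T$, and the continuation $(\emptyset,0)$ shows that $s\not\sim_{\varphi_2}s'$. So both inclusions fail. ∎

### A.2 Real-Time Semantics

**Proof of Lemma 9.** (1) Let $z$ expose $t$, and let $p$ be the greatest element of $W'$ below $z$, if there is one. Then $p<t$. Call $y$ *free* if $y\ge0$, $y<z+I$, and $p+I<y$, omitting the last condition if $p$ does not exist. Every element of $W'$ is at most $p$ or at least $z$, so no free number lies in $W'+I$. It suffices to find a free number in $t+I$.

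Some free number $y$ exists. If $p$ does not exist, take $y=0$. Otherwise $z-p\notin K$, so some $y_0$ satisfies $p+I<y_0<z+I$, and we take $y=\max(y_0,0)$.

If $y\in t+I$, we are done. Two cases remain.

- Suppose that $y<t+I$. As $t<z$, some element of $t+I$ lies below $z+I$. It exceeds $y$, so it is free.
- Suppose that $t+I<y$, so that $I$ is bounded. As $t$ is useful, $t+I$ has a non-negative element. If $p$ exists, then $t+I$ also has an element above $p+I$, because $p<t$. The larger of these elements is below $y$, so it is free.

(2) Take $y\ge0$ in $t+I$ but not in $W'+I$. Then $t\notin W'$. Since $I$ is an interval, each $w\in W'$ satisfies $y<w+I$ if $w>t$, and $w+I<y$ if $w<t$.

Let $z$ be the least element of $W'$ above $t$, or any number greater than $y$ if there is none. In both cases $t<z$, $0\le y<z+I$, and $W'\cap[t,z)=\emptyset$. Any $w\in W'$ below $z$ is therefore below $t$, so $w+I<y<z+I$. Then $(w+I)\cup(z+I)$ is not an interval, that is, $z-w\notin K$. Hence $z$ exposes $t$. ∎

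**Proof of Lemma 10.** (1) We use induction on $\varphi$. The atomic and Boolean cases are immediate. The formula $(\alpha\,\mathsf S_I\,\beta)^k$ restricts both quantifiers in the semantics of $\mathsf S_I$ to time-points that carry $e_k$, which settles that case.

For $\bullet_I\alpha$, let $i$ carry $e_k$. By $\mathit{Enc}$, the time-point $i-1$ exists, has timestamp $\tau_i$, and does not carry $e_k$. So $\neg e_k\,\mathsf S_I\,(e_k\wedge\alpha^k)$ holds at $i-1$ iff there is a last $j<i$ carrying $e_k$, and this $j$ satisfies $\alpha^k$ and $\tau_i-\tau_j\in I$. By induction, this is the meaning of $\bullet_I\alpha$ in $r_k$.

(2) The relevant forecasts depend neither on the first delay nor on predicates outside $\varphi_1$ and $\varphi_2$. So we may assume that $s_1$ and $s_2$ contain no fresh predicates and that, if both are non-empty, they end at the same timestamp. Add $e_k$ to each event of $s_k$ and merge the two traces in order of timestamps, keeping the order within each. Then insert just before each event a padding event with the same timestamp and no predicates. If both traces are empty, take $r=(\emptyset,0)$. ∎

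**Proof of Lemma 11.** (1) By Lemma 10(1), the witnesses of $\theta$ in $r_k$ are the time-points of $r$ where $\hat\beta$ holds and after which $\hat\alpha$ always holds. The first conjunct of $\mathit{Mark}^\theta_k$ thus says that every useful witness carries $w_k$. The other three say that every time-point carrying $w_k$ satisfies $\hat\beta$, is followed only by time-points satisfying $\hat\alpha$, and has a useful relative time.

(2) Let $W$ and $W'$ be the sets of relative times of the time-points carrying $w_k$ and $w_l$, respectively. By (1), all elements of $W$ are useful, $F_\theta(r_k)=F(W)$, and $F_\theta(r_l)=F(W')$. Below, exposure is always against $W'$.

Let $i$ be the last time-point with a given relative time $u$. For $j\le i$ with relative time $t$, the time-points with relative times in $[t,u]$ are $j+1,\dots,i$ together with those up to $j$ that have relative time $t$. Hence
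$$\mathit{New}\text{ holds at }i\iff\text{some }t\in W\text{ has }t\le u\text{ and }W'\cap[t,u]=\emptyset.\tag{$**$}$$

*The first disjunct.* Consider a time-point with relative time $z$.

- By $(**)$, the formula $\bullet_{(0,\infty)}\mathit{New}$ holds there iff it is the first time-point with relative time $z$ and some $t\in W$ has $t<z$ and $W'\cap[t,z)=\emptyset$.
- As $0\notin K$, the formula $\neg\blacklozenge_Kw_l$ holds there iff $W'\cap(z-K)=\emptyset$.
- The time-point is in the range of $\blacklozenge_B$ iff $-z\in B$, that is, iff $0<z+I$.

So the first disjunct holds iff the relative time of some time-point of $r$ exposes an element of $W$.

*The second disjunct.* For large $z$, the set $z-K$ contains no number $\le0$ if $I$ is bounded, and contains all of them otherwise. Such a $z$ therefore exposes $t\in W$ iff $W'\cap[t,0]=\emptyset$ and, in the unbounded case, $W'=\emptyset$. By $(**)$ with $u=0$, the formula $\mathit{End}$ holds iff some element of $W$ is exposed by every sufficiently large $z$.

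If either disjunct holds, Lemma 9(1) gives $F(W)\not\subseteq F(W')$. Conversely, if $F(W)\not\subseteq F(W')$, then $F(\{t\})\not\subseteq F(W')$ for some $t\in W$. By Lemma 9(2), $t$ is exposed by an element of $W'$, which is the relative time of a time-point, or by every sufficiently large $z$. So one of the disjuncts holds. ∎

### A.3 Discrete-Time Semantics

**Proof of Lemma 13.** No interval of the input distinguishes two integers that are both at least $m$.

(1) Evaluate the subformulae bottom-up on the new event, whose delay is $d$. The formula $\bullet_I\alpha$ is true iff its stored bit is set and $d\in I$. The bit is then replaced by the new truth value of $\alpha$.

For $\alpha\,\mathsf S_I\,\beta$, replace each stored number $h$ by $\min(h+d,m)$. Then empty the set if $\alpha$ is false, and add $0$ if $\beta$ is true. The formula is true iff the resulting set meets $I$.

These rules ignore predicates outside $\varphi_1$ and $\varphi_2$, and treat all delays $d\ge m$ alike.

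(2) A delay $d$ is in the forecast of $\bullet_I\alpha$ iff the stored bit is set and $d\in I$. It is in the forecast of $\alpha\,\mathsf S_I\,\beta$ iff $h+d\in I$ for some stored $h$. So it suffices to compare the forecasts on $d=0,\dots,m$. ∎

**Proof of Lemma 14.** Fix a deterministic one-tape Turing machine running in exponential space, and an input. Write each configuration as a word of a fixed, sufficient length $\ell\ge2$. The word starts with a separator $\#$, and the state is attached to the scanned symbol. Let $u_0u_1\cdots$ be the concatenation of the successive configurations, where a halting configuration repeats forever. There is a function $g$, depending only on the machine, such that
$$u_i=g(u_{i-\ell-1},u_{i-\ell},u_{i-\ell+1})\qquad\text{for all }i>\ell .$$

Use the letters as predicates, and let $\mathit{first}=\neg\bullet\mathsf{true}$. Take the conjunction of the following requirements.

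- Each event carries exactly one letter, and $\blacksquare(\mathit{first}\vee\bullet_{[1,1]}\mathsf{true})$ holds.
- The letters at positions $0,\dots,\ell$ are correct. We use $\blacksquare(\blacklozenge_{[j,j]}\mathit{first}\to u_j)$ for the two separators and the input. One further formula of this shape, with a longer interval, covers the blank part of the tape.
- For all letters $P,Q,R$,
$$\blacksquare\big(\blacklozenge_{[\ell+1,\ell+1]}P\wedge\blacklozenge_{[\ell,\ell]}Q\wedge\blacklozenge_{[\ell-1,\ell-1]}R\to g(P,Q,R)\big).$$
- The last letter contains the accepting state.

By induction on positions, the letter sequences of the models are exactly the prefixes of $u_0u_1\cdots$ that end in such a letter. The formula is thus satisfiable iff the machine accepts. Its size is polynomial in the input length and $\log\ell$.

For a polynomial-space machine, $\ell$ is polynomial. Drop the condition on delays, list the blank cells one by one, and replace $\blacklozenge_{[j,j]}$ by $j$ nested $\bullet$ operators. The result is a pLTL formula of polynomial size. ∎
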